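\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm,slashed}

\begin{document}

\title{Photoproduction of the $B_c$ meson at high energies: closed-form cross sections and all-order double logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the high-energy limit of $S$-wave $B_c$ photoproduction at $e^+e^-$ colliders in non-relativistic QCD. The direct and resolved cross sections have so far been obtained by numerical integration at fixed order. We show that the $\gamma+\gamma$, $\gamma+g$ and $g+g$ sub-processes all behave as $A\ln\hat s/\hat s$ at leading order, and we obtain $A$ in closed form for both spin states and arbitrary quark masses. Most of $A$ comes from a rapidity plateau, whose $p_t$ spectrum is also given in closed form. For the direct channel, we use Regge factorization to sum the gluonic corrections $(\alpha_s\ln^2\hat s)^n$ to all orders. At a photon-photon energy of $400$~GeV they enhance the leading term by a factor of about two. If $xf_{g/\gamma}(x)$ stays away from zero at small $x$, the single-resolved channel exceeds the resummed direct one at sufficiently high energy, for bremsstrahlung photons as well as for laser photons.
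\end{abstract}

\maketitle

\section{Introduction}

The $B_c$ family consists of the only known mesons with two different heavy flavors. Two heavy quark pairs must be created to form such a meson, so its production tests perturbative QCD and the factorization formalism of non-relativistic QCD (NRQCD)~\cite{BBL}. The ground state~\cite{CDF} and the $2S$ states~\cite{LHC} were found at hadron colliders. Future $e^+e^-$ colliders can produce them in the collision of two photons. The photons come either from bremsstrahlung, described by the Weizs\"acker-Williams approximation (WWA), or from laser back-scattering (LBS).

The direct process $\gamma+\gamma\to B_c^{(*)}+b+\bar c$ was calculated numerically at leading order (LO) in Refs.~\cite{BLS,KLR1}. These works observed that the cross section falls at high energy like that of open bottom production, and that quark recombination is far more important than fragmentation. An approximation based on the charm content of the photon was examined in Ref.~\cite{charm}. Yang, Chen and Qiao~\cite{YCQ} calculated the next-to-leading order (NLO) correction for the pseudoscalar state. Zhan, Wu and Zheng~\cite{ZWZ} added the resolved channels at LO for four $S$-wave states. At three collision energies they found the $\gamma+g$ channel to be large or dominant for LBS photons and small for WWA photons, and they left the higher orders open. Resolved photons were later studied in $ep$ collisions~\cite{CZF}. To our knowledge, the coefficient of the high-energy law has not been derived for any of these $2\to3$ channels. We also know of no result beyond LO for $\gamma+\gamma\to B_c^*+b+\bar c$, or beyond NLO for the pseudoscalar state.

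In this work, we derive that coefficient for all channels and states of Ref.~\cite{ZWZ}. For the direct channel we also obtain the leading high-energy term of the gluonic corrections at every order in $\alpha_s$. We use the known fragmentation probabilities~\cite{CC,BCY} and the theory of the Reggeized quark~\cite{FS,BF,LV}. The double-logarithmic quark ladder and its Bessel-function solution are also known~\cite{GGLF,KL}. The ladder was applied to the total $\gamma^*\gamma^*$ cross section in Ref.~\cite{BL}, and the analogous logarithms of Compton scattering were studied in Refs.~\cite{LSZ,NNLO}. The new elements are the vertex that fuses exchanged $\bar b$ and $c$ quarks into the meson, its exact integration, and the resulting $B_c$ cross sections. Section~\ref{sec:2} contains the derivation, Section~\ref{sec:3} gives numbers, checks and consequences for colliders, and Section~\ref{sec:4} is a summary.

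\section{\label{sec:2}Formulation}

Let $H$ be an $S$-wave $c\bar b$ state of spin $J=0$ or $1$, with radial wave function $R(0)$ at the origin. At collision energy $\sqrt S$,
\begin{equation}
\sigma=\int dx_1dx_2\,f_{\gamma/e}(x_1)f_{\gamma/e}(x_2)\sum_{i,j}\int dx_idx_j\,f_{i/\gamma}(x_i)f_{j/\gamma}(x_j)\,\hat\sigma_{ij}(\hat s),
\label{eq:fact}
\end{equation}
where $\hat s=x_1x_2x_ix_jS$, $f_{\gamma/\gamma}(x)=\delta(1-x)$, and $\hat\sigma_{ij}$ refers to $i+j\to H+b+\bar c$. As in Ref.~\cite{ZWZ}, we keep the color-singlet term at lowest order in the relative velocity. We define
\begin{equation}
M=m_b+m_c,\quad r_Q=\frac{m_Q}{M},\quad \rho=r_br_c,\quad L_Q=-\ln r_Q,\quad Y=\ln\frac{\hat s}{M^2},
\end{equation}
and the couplings $\kappa_{\gamma Q}=\alpha e_Q^2$ and $\kappa_{gQ}=\alpha_s/6$. The limit $\hat s\to\infty$ is taken at fixed masses and fixed $\alpha_s$.

Our first result is that, for $i,j\in\{\gamma,g\}$,
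\begin{align}
\hat\sigma^{\rm LO}_{ij}&=\frac{A_{ij}}{\hat s}\,[Y+O(1)],\label{eq:LO}\\
A_{ij}&=\frac{8\alpha_s^2|R(0)|^2}{9M^3}\left[(\kappa_{ib}\kappa_{jc}+\kappa_{ic}\kappa_{jb})\frac{\Omega_J}{\rho^2}
+\kappa_{ib}\kappa_{jb}\frac{F_J(r_c)}{r_c^3}+\kappa_{ic}\kappa_{jc}\frac{F_J(r_b)}{r_b^3}\right].\label{eq:A}
\end{align}
Here $F_J$ are the known functions in Eq.~(\ref{eq:F}) below, and
\begin{align}
\Omega_0&=\frac23G-\ln\rho+\Big(2\rho-\frac13\Big)K,&
\Omega_1&=\frac{10}3G-\ln\rho+\Big(2\rho+\frac13\Big)K,\label{eq:Omega}\\
G&=\frac{L_c}{r_b}+\frac{L_b}{r_c},&
K&=\frac12\Big(\frac{L_c}{r_b^2}+\frac{L_b}{r_c^2}-\frac1\rho\Big).\nonumber
\end{align}
Our second result includes any number of real and virtual gluons in the direct channel. Keeping the highest power of $Y$ at each order,
\begin{equation}
\hat\sigma_{\gamma\gamma}=\frac{A_{\gamma\gamma}}{\hat s}\,\Phi(Y),\qquad
\Phi(Y)=\frac{2I_2(2\sqrt{\bar\alpha}\,Y)}{\bar\alpha Y}
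=Y+\frac{\bar\alpha Y^3}{3}+\frac{\bar\alpha^2Y^5}{24}+\cdots,
\label{eq:DL}
\end{equation}
where $\bar\alpha=\alpha_sC_F/(2\pi)$ and $I_n$ is a modified Bessel function.

We first locate the logarithm in Eq.~(\ref{eq:LO}) by the usual power counting. It requires a leading-power region with a scale-free integration over a rapidity or a transverse momentum.

If all transverse momenta are $O(M)$, a large $\hat s$ requires rapidity gaps. Every final particle carries flavor, so every gap is bridged by quarks. A gap with only $H$ on one side needs two exchanged quarks, and is power suppressed relative to single-quark exchange. The only leading configuration with a free rapidity therefore has $H$ between $b$ and $\bar c$. We call it the central region.

If the largest transverse momentum is $k_t\gg M$, the rate is suppressed by powers of $M/k_t$ unless $H$ comes from the collinear splitting of one parton~\cite{BCY,KMQS}. This is the fragmentation region. The two regions are disjoint, and their contributions add. Light-quark annihilation, $q+\bar q\to H+b+\bar c$, has no single-quark exchange across a gap and gives no term $Y/\hat s$.

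In the fragmentation region, the open-flavor Born cross section
\begin{equation}
\hat\sigma(ij\to Q\bar Q)\simeq12\pi\kappa_{iQ}\kappa_{jQ}\,\frac{Y}{\hat s}
\end{equation}
is multiplied by a fragmentation probability. For $\bar b\to H$ this probability is $2\alpha_s^2|R(0)|^2F_J(r_c)/(27\pi m_c^3)$, and for $c\to H$ the masses are interchanged. The functions are~\cite{BCY}
\begin{align}
F_0(r)&=\frac{8+13r+228r^2-212r^3+53r^4}{15(1-r)^5}+\frac{r(1+8r+r^2-6r^3+2r^4)}{(1-r)^6}\ln r,\nonumber\\
F_1(r)&=\frac{24+109r-126r^2+174r^3+89r^4}{15(1-r)^5}+\frac{r(7-4r+3r^2+10r^3+2r^4)}{(1-r)^6}\ln r.
\label{eq:F}
\end{align}
This gives the last two terms of Eq.~(\ref{eq:A}).

For the central region, consider $\gamma(k_1)+\gamma(k_2)\to b(q_b)+H(P)+\bar c(q_c)$, with $b$ moving along $k_1$ and $\bar c$ along $k_2$. Write $P=n_1+n_2+P_\perp$ with $n_i\propto k_i$, so that $2n_1\cdot n_2=W\equiv M^2+p_t^2$. Up to power corrections, the exchanged momenta are $l_1=k_1-q_b=n_1+l_{1\perp}$ and $l_2=k_2-q_c=n_2+l_{2\perp}$. With bold symbols for Euclidean transverse vectors, let
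\begin{equation}
a_1=\bm l_1^2+m_b^2,\qquad a_2=\bm l_2^2+m_c^2,\qquad \bm q=r_c\bm l_1-r_b\bm l_2 .
\end{equation}

We choose polarizations $\epsilon_{1,2}$ transverse to both beams, and a frame in which $P=O(M)$. No quark propagator then exceeds $O(1/M)$, so the size of each of the twenty diagrams is bounded by its gluon propagator. In sixteen diagrams the gluon virtuality is of order $k_1\cdot P$, $k_2\cdot P$ or $\hat s$, and these are power suppressed. In the other four, $k_1$ attaches to the $b$ line and $k_2$ to the $c$ line, and the virtuality is
\begin{equation}
D=-(l_1-r_bP)^2=\bm q^2+\rho W=r_ca_1+r_ba_2 .
\label{eq:D}
\end{equation}

The transverse Dirac matrices anticommute and square to $-1$, so they generate the quaternions. We denote the quaternion conjugate by a star, and use the multiplicative norm $|Z|^2=ZZ^*$. Define
\begin{equation}
u_1=m_b+\slashed l_{1\perp},\quad u_2=m_c+\slashed l_{2\perp},\quad p=\slashed P_\perp,\quad q=\slashed q_\perp,\quad u=M+p .
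\end{equation}
They satisfy $|u_i|^2=a_i$, $|u|^2=W$, and
\begin{equation}
u_1=r_bu+q,\qquad u_2=r_cu-q,\qquad u_2^*=r_cu^*+q .
\label{eq:split}
\end{equation}
Let $\bar\chi_1=\bar U(q_b)\slashed\epsilon_1$ and $\chi_2=\slashed\epsilon_2V(q_c)$, where $U$ and $V$ are Dirac spinors. At leading power $\bar\chi_1\slashed n_1=0=\slashed n_2\chi_2$. Between these spinors, a term with a single $\slashed n_i$ therefore vanishes, and $\slashed n_2\slashed n_1$ can be replaced by $W$.

The spin projector is $R(0)\Pi/\sqrt{16\pi M}$, with $\Pi=(\slashed P-M)\gamma_5$ for $J=0$ and $\Pi=(\slashed P-M)\slashed\varepsilon$ for $J=1$. Up to a phase, the four diagrams sum to
\begin{align}
\mathcal M&=(4\pi)^2\alpha\alpha_se_be_c\,\frac{C_F\bm 1}{\sqrt{N_c}}\,\frac{R(0)}{\sqrt{16\pi M}}\,\frac{\bar\chi_1\mathcal T\chi_2}{D},\nonumber\\
\mathcal T&=\Big[u_1^{-1}\gamma^\mu+\frac{2n_1^\mu}{r_bW}\Big]\,\Pi\,\Big[\gamma_\mu(u_2^*)^{-1}-\frac{2n_{2\mu}}{r_cW}\Big],
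\label{eq:T}
\end{align}
where $\bm1$ is the unit color matrix. In each bracket, the first term describes a photon attached next to the open quark. The second describes a photon attached next to the bound quark, where only $\slashed k_i$ survives in the numerator of the propagator. As a check, each bracket vanishes when it is contracted with the gluon momentum $l_1-r_bP$ and acts on $\Pi$.

An incoming gluon enters the same factorized amplitude through the vertex $g_s\bar Ut^a\slashed\epsilon_1$~\cite{FS,BF}. In diagrams, the three-gluon vertex supplies the commutator that gives both terms of the bracket the same color ordering. The color average replaces $\alpha e_Q^2$ by $\alpha_s/(2N_c)=\kappa_{gQ}$. One calculation thus covers all three channels.

For $J=0$ we use $\gamma^\mu\Pi\gamma_\mu=(2\slashed P+4M)\gamma_5$. The four terms of Eq.~(\ref{eq:T}) give $\mathcal T=(2/\rho)\,u_1^{-1}Z_0u_2^{-1}\gamma_5$, with
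\begin{equation}
Z_0=\rho(u+M)-r_bu_2-r_cu_1+u_1u^{-1}u_2=\rho M-q\,u^{-1}q .
\end{equation}
The second form follows from Eq.~(\ref{eq:split}). Since ${\rm Re}(qu^{-1}q)=-M\bm q^2/W$,
\begin{equation}
N_0\equiv|Z_0|^2=\frac{\bm q^4+2\rho M^2\bm q^2}{W}+\rho^2M^2 .
\label{eq:N0}
\end{equation}

For $J=1$ we take a real polarization $\varepsilon=c_1n_1+c_2n_2+\varepsilon_\perp$ and define
\begin{equation}
E=\slashed\varepsilon_\perp-c_1u=E_0+E_\perp,\qquad E_0=-c_1M .
\end{equation}
The conditions $\varepsilon\cdot P=0$ and $\varepsilon^2=-1$ imply $\slashed\varepsilon_\perp+c_2u^*=u^{-1}Eu^*$ and $|E|=1$. An orthonormal set of polarizations is therefore $E=1,\gamma^1,\gamma^2$. Between the spinors,
\begin{equation}
\gamma^\mu\Pi\gamma_\mu\to2M\slashed\varepsilon_\perp,\quad
\slashed n_2\Pi\to WE,\quad
\Pi\slashed n_1\to-Wu^{-1}Eu^*,\quad
\Pi\to-Wu^{-1}E .
\end{equation}
Hence $\mathcal T=(2/\rho)\,u_1^{-1}Z_1(u_2^*)^{-1}$, with
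\begin{align}
Z_1&=\rho M\slashed\varepsilon_\perp-r_bEu_2^*-r_cu_1u^{-1}Eu^*+u_1u^{-1}Eu_2^*\nonumber\\
&=q\,u^{-1}Eq+\rho\,(E_\perp p-ME_0).
\label{eq:Z1}
\end{align}
For $E=1$ this equals $-Z_0$. For $E=\gamma^1,\gamma^2$, the identity $\sum_EE\,qp\,E=-2pq$ gives the interference term $4\rho p_t^2\bm q^2/W$ in $\sum_E|Z_1|^2$. The sum over the three polarizations is
\begin{equation}
N_1\equiv\sum_E|Z_1|^2=N_0+2\left[\frac{\bm q^4+2\rho p_t^2\bm q^2}{W}+\rho^2p_t^2\right].
\label{eq:N1}
\end{equation}

For any quaternion $Z$, the spin-averaged square of $\bar\chi_1Z\chi_2$ is $|Z|^2\,{\rm Tr}[\slashed k_1\slashed k_2]=2\hat s|Z|^2$, and the same holds with an extra $\gamma_5$. The phase space is $dy\,d^2\bm P\,d^2\bm q/(128\pi^5\hat s)$, where $y$ is the rapidity of $H$. We include the flux factor $1/(2\hat s)$ and add the configuration with the directions of $b$ and $\bar c$ exchanged. With $C_F^2/2=8/9$, we find
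\begin{equation}
\frac{d\hat\sigma^{\rm LO}_{ij}}{dy\,dp_t^2}=\frac{8\alpha_s^2|R(0)|^2}{9M\rho^2\hat s}(\kappa_{ib}\kappa_{jc}+\kappa_{ic}\kappa_{jb})\frac{\mathcal S_J}{W^2},\qquad
\frac{\mathcal S_J}{W^2}=\int\frac{d^2\bm q}{\pi}\frac{N_J}{a_1a_2D^2}.
\label{eq:plateau}
\end{equation}
This is independent of $y$, and the plateau has length $Y+O(1)$.

To integrate over $\bm q$, set $\nu=M^2/W$ and substitute $\bm q^2=D-\rho W$:
\begin{equation}
N_0=\frac{D^2}{W}+(1-\nu)(\rho^2W-2\rho D),\qquad
N_0+N_1=\frac{4D^2}{W}-4\rho D+2\rho^2W .
\label{eq:ND}
\end{equation}
We need $X_k=\int d^2\bm q/(\pi a_1a_2D^k)$ for $k=0,1,2$. Equation~(\ref{eq:D}) gives $1/(a_1a_2)=(r_b/a_1+r_c/a_2)/D$, so that
\begin{equation}
X_k=\frac{(-1)^k}{k!}\sum_{r=r_b,r_c}r\,\mathcal J_r^{(k)}(\rho W).
\end{equation}
Here $\mathcal J_r^{(k)}$ is the $k$th derivative of the two-dimensional bubble integral
\begin{equation}
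\mathcal J_r(\zeta)=\int\frac{d^2\bm q/\pi}{[(\bm q+r\bm P)^2+r^2M^2](\bm q^2+\zeta)}
=\frac1{\sqrt\lambda}\ln\frac{\zeta+r^2W+\sqrt\lambda}{\zeta+r^2W-\sqrt\lambda},
\end{equation}
with $\lambda=(\zeta+r^2W)^2-4r^2M^2\zeta$. Differentiation shows that $\lambda\mathcal J_r'+\frac12\lambda'\mathcal J_r=1-r^2W/\zeta$. Define
\begin{equation}
\beta=\sqrt{1-4\rho\nu},\qquad \ell=\frac1\beta\ln\frac{1+\beta}{1-\beta}.
\end{equation}
At $\zeta=\rho W$, and in units $W=1$, we have $\lambda=r^2\beta^2$ and $\mathcal J_r=\ell/r$. The differential equation and its derivative give
\begin{equation}
\mathcal J_r'=\frac{1-\frac r{1-r}-(1-2r\nu)\ell}{r^2\beta^2},\qquad
\mathcal J_r''=\frac{(1-r)^{-2}-\mathcal J_r-3r(1-2r\nu)\mathcal J_r'}{r^2\beta^2}.
\end{equation}
Summing over $r$, we obtain $X_0=2\ell/W$, $X_1=\ell/(\rho W^2)$ and $X_2=h/(\rho^2W^3)$, where
\begin{equation}
h=\frac{2+(3\beta^2-1)\ell}{4\beta^2}+(1-4\rho)\frac{(3-\beta^2)\ell-6}{4\beta^4}.
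\end{equation}
With Eq.~(\ref{eq:ND}), the $p_t$ spectra on the plateau are
\begin{equation}
\mathcal S_0=2\nu\ell+(1-\nu)h,\qquad \mathcal S_1=(4-2\nu)\ell+(1+\nu)h .
\label{eq:S}
\end{equation}

The $p_t$ integral converges, and $\int dp_t^2\,\mathcal S_J/W^2=\Omega_J/M^2$ with $\Omega_J=\int_0^1\mathcal S_J\,d\nu$. For the terms with $\ell$, put $t=(1-\beta)/2\in(0,r_c)$. Then $\nu=t(1-t)/\rho$ and $\ell\,d\nu=\rho^{-1}\ln[(1-t)/t]\,dt$, so that
\begin{equation}
\int_0^1\ell\,d\nu=G,\qquad \int_0^1\nu\ell\,d\nu=\frac{G+K}{3}.
\end{equation}
For the terms with $h$, we return to the variables $\bm l_1,\bm l_2$, set $M=1$, and write $a_1=r_bv_1$ and $a_2=r_cv_2$. Then $D=\rho(v_1+v_2)$, and the azimuthal average of $W$ is $r_bv_1+r_cv_2+2\rho$. Thus
\begin{align}
\int_0^1\nu h\,d\nu&=\int_{r_b}^\infty\! dv_1\int_{r_c}^\infty\! dv_2\,\frac{1}{v_1v_2(v_1+v_2)^2}=K,\nonumber\\
\int_0^1h\,d\nu&=\int_{r_b}^\infty\! dv_1\int_{r_c}^\infty\! dv_2\,\frac{r_bv_1+r_cv_2+2\rho}{v_1v_2(v_1+v_2)^2}=L_c+L_b+2\rho K .
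\end{align}
These four integrals give Eq.~(\ref{eq:Omega}), which completes the derivation of Eqs.~(\ref{eq:LO}) and (\ref{eq:A}).

We now add real and virtual gluons to the direct channel, without further quark lines. Flavor conservation again forces quark exchange across each gap. In multi-Regge kinematics, such an amplitude is a product of end vertices, propagators and gluon vertices~\cite{FS,BF}. For an exchanged quark of mass $m$, let $u_l=m+\slashed l_\perp$ and $a_l=|u_l|^2$. The propagator across a gap $\Delta y$ is $u_l^{-1}e^{\omega(l)\Delta y}$. The trajectory $\omega$, and the vertex $g_st^a\Gamma^\mu$ for a gluon of momentum $k=l-l'$, are
\begin{equation}
\omega(l)=-\bar\alpha\int\frac{d^2\bm l'}{\pi}\frac{u_lu_{l'}^{-1}}{(\bm l-\bm l')^2},\qquad
\Gamma^\mu=\gamma_\perp^\mu-u_l\frac{k_1^\mu}{k_1\cdot k}+u_{l'}\frac{k_2^\mu}{k_2\cdot k}.
\end{equation}
Regge factorization~\cite{LV} places the color-singlet meson vertex $Z_J/D$ in this chain. We take this factorization, like that of NRQCD, as an input.

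All factors in the chain are quaternions, so the squared amplitude is a product of norms. The polarization sum of $|\Gamma|^2$ is $2+4(m^2+\bm l\cdot\bm l')/(\bm l-\bm l')^2$, and the gluon phase space is $dy\,d^2\bm l'/(16\pi^3)$. Let $\varphi(\bm l)$ be the squared remainder of the chain beyond the line $l$. Adding the real emission to the virtual term $2\,{\rm Re}\,\omega$, the change of $\varphi$ per unit rapidity is
\begin{equation}
\bar\alpha\int\frac{d^2\bm l'}{\pi a_{l'}}\left\{\varphi(\bm l')+\frac{2(m^2+\bm l\cdot\bm l')}{(\bm l-\bm l')^2}\,[\varphi(\bm l')-\varphi(\bm l)]\right\}.
\end{equation}
The soft singularity at $\bm l'=\bm l$ has cancelled. The second term is also power suppressed when $|\bm l'|$ and $|\bm l|$ are widely different, so it gives no transverse logarithm. The double logarithms come from the first term alone. Each gluon contributes $\bar\alpha\,dy\,d\bm l^2/\bm l^2$, with $\bm l^2\gtrsim M^2$.

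Consider $n$ gluons between photon 1 and the meson. The exchanged lines carry fractions $z_1\gg\cdots\gg z_{n+1}$ of $k_1$, and transverse momenta $\bm t_1,\dots,\bm t_{n+1}$. The longitudinal part of the virtuality of line $i+1$ is $(z_{i+1}/z_i)(\bm t_i-\bm t_{i+1})^2$. The logarithm requires this to be much smaller than $\bm t_{i+1}^2$. This gives the usual second ordering~\cite{GGLF,KL}, $\bm t_i^2/z_i\ll\bm t_{i+1}^2/z_{i+1}$.

The integrals over the meson vertex converge, as shown above. The last line therefore has $\bm t_{n+1}^2\sim M^2$ and $\ln(1/z_{n+1})\simeq Y_1\equiv Y/2-y$, with $y$ measured in the $\gamma\gamma$ rest frame. In the variables $\xi_i=\ln(1/z_i)$ and $\eta_i=\ln[\bm t_i^2/(z_iM^2)]$, the measure is $\prod_{i=1}^n\bar\alpha\,d\xi_id\eta_i$ and the region is
\begin{equation}
0<\xi_1<\cdots<\xi_n<Y_1,\qquad 0<\eta_1<\cdots<\eta_n<Y_1,\qquad \xi_i<\eta_i .
\end{equation}
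The allowed orderings of these $2n$ numbers are counted by the Catalan number $C_n=(2n)!/[n!(n+1)!]$. Each ordering has volume $Y_1^{2n}/(2n)!$. The other side of the meson is treated in the same way. For $p_t=O(M)$ we obtain
\begin{align}
\frac{d\hat\sigma_{\gamma\gamma}}{dy\,dp_t^2}&=\frac{d\hat\sigma^{\rm LO}_{\gamma\gamma}}{dy\,dp_t^2}\,\Psi\Big(\frac Y2-y\Big)\Psi\Big(\frac Y2+y\Big),\label{eq:DLdiff}\\
\Psi(Y)&=\sum_{n\ge0}C_n\frac{\bar\alpha^nY^{2n}}{(2n)!}=\frac{I_1(2\sqrt{\bar\alpha}\,Y)}{\sqrt{\bar\alpha}\,Y}.\nonumber
\end{align}
Using $\sum_jC_jC_{n-j}=C_{n+1}$, the rapidity integral is
\begin{equation}
\int_0^YdY_1\,\Psi(Y_1)\Psi(Y-Y_1)=\sum_{n\ge0}C_{n+1}\frac{\bar\alpha^nY^{2n+1}}{(2n+1)!}=\Phi(Y).
\label{eq:Phi}
\end{equation}

In the fragmentation region a single ladder joins the two photons. The mass-shell condition at the second photon fixes $\eta_{n+1}=Y$ and leaves $\xi_{n+1}$ free. There are now $2n+1$ variables and $C_{n+1}$ allowed orderings, so the sum is again $\Phi(Y)$. The end quarks have transverse momenta much larger than $M$, except in a boundary layer that costs one power of $Y$. They fragment with the same probabilities as before, because these do not evolve with the scale~\cite{BCY}. Both regions thus acquire the same factor, and Eq.~(\ref{eq:DL}) follows.

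\section{\label{sec:3}Numerical results and discussions}

All numbers in this section are evaluations of the closed formulas, or are taken from the cited tables. We use the parameters of Ref.~\cite{ZWZ}: $\alpha=1/137$, $m_b=4.8$~GeV, $m_c=1.5$~GeV, $|R_{1S}(0)|^2=1.642~{\rm GeV}^3$ and $|R_{2S}(0)|^2=0.983~{\rm GeV}^3$. We fix $\alpha_s=0.2$. Then $G=3.026$, $K=0.878$, $\Omega_0=3.750$ and $\Omega_1=12.40$. The fragmentation constants are $F_0=0.496$ and $F_1=0.692$ at $r_c$, and $F_0=0.465$ and $F_1=0.402$ at $r_b$.

\begin{table}[h]
\caption{\label{tab:A}The coefficients $A_{ij}$ in ${\rm pb\,GeV^2}$. The share of the central region is given in brackets. For the $2S$ states, multiply by $0.599$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
 & $\gamma+\gamma$ & $\gamma+g$ & $g+g$\\
\colrule
$B_c$ & $57.7$ (94\%) & $1.50\times10^3$ (93\%) & $2.68\times10^4$ (86\%)\\
$B_c^*$ & $184$ (98\%) & $4.77\times10^3$ (97\%) & $8.14\times10^4$ (94\%)
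\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:A} lists the coefficients. Fragmentation supplies only $6\%$ and $2\%$ of the direct $B_c$ and $B_c^*$ rates in the high-energy limit. This explains the dominance of recombination seen numerically in Ref.~\cite{KLR1}, and shows that it persists as $\hat s\to\infty$.

The $g+g$ coefficient can be compared with an independent LO calculation. Table~1 of Ref.~\cite{KLR2} uses $m_b=5.1$~GeV, $m_c=1.5$~GeV, $\alpha_s=0.2$ and $f_{B_c}=0.57$~GeV, that is, $|R(0)|^2=2.25~{\rm GeV}^3$. At $\sqrt{\hat s}=100$ and $1000$~GeV it gives $6.67$ and $0.208$~pb for $B_c$, and $17.4$ and $0.61$~pb for $B_c^*$. The mean slopes $\Delta(\hat s\hat\sigma)/\Delta Y$ are $3.1\times10^4$ and $9.5\times10^4~{\rm pb\,GeV^2}$. For these inputs, Eq.~(\ref{eq:A}) gives the asymptotic slopes $3.5\times10^4$ and $10.5\times10^4~{\rm pb\,GeV^2}$. The agreement is better than $15\%$, although the interval starts at only eight times the threshold energy. Fragmentation alone would give $0.5\times10^4$ and $0.7\times10^4~{\rm pb\,GeV^2}$.

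Equation~(\ref{eq:Z1}) also fixes the $B_c^*$ polarization on the plateau. The choices $E=1$ and $E=u^2/W$ describe zero spin projection along $k_2$ and along $k_1$ in the meson rest frame. They give $Z_1=-Z_0$ and $Z_1=-Z_0^*$, respectively. For either axis, the longitudinal $B_c^*$ cross section therefore equals the $B_c$ cross section at every $p_t$. The integrated longitudinal fraction is $\Omega_0/\Omega_1=0.30$ in all three channels, and the resummation in Eq.~(\ref{eq:DLdiff}) leaves it unchanged.

The function $\Phi$ can be tested in QED, where the same ladder governs the total Compton cross section. The leading terms of the exact NLO result~\cite{LSZ} are $(2\pi\alpha^2Y+\alpha^3Y^3/3)/s$, with $Y=\ln(s/m_e^2)$. Their ratio is $\alpha Y^2/(6\pi)$, as Eq.~(\ref{eq:DL}) requires for $\alpha_sC_F\to\alpha$.

At $\sqrt{\hat s}=200$, $400$ and $800$~GeV, the enhancement $\Phi(Y)/Y$ is $1.9$, $2.4$ and $3.2$. Replacing $M^2$ in $Y$ by the threshold value $4M^2$ changes these numbers to $1.5$, $1.9$ and $2.4$, which indicates the size of the neglected single logarithms. With the latter choice, the terms beyond NLO add $44\%$ of the LO term at $800$~GeV. A fixed-order treatment thus omits a sizable correction at the upper end of the spectrum of a TeV photon collider.

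We finally fold the results with the photon spectra, and write $Y_S=\ln(S/M^2)$. The LBS spectrum~\cite{Ginzburg} is smooth at $x=0$, with $f_0=f_{\gamma/e}(0)=1.09$ for the laser parameter $x_m=4.83$. Keeping the highest logarithms in Eq.~(\ref{eq:fact}),
\begin{equation}
\sigma^{\rm LBS}_{\rm dir}\simeq\frac{f_0^2A_{\gamma\gamma}}{S}\int_0^{Y_S}\!dY\,(Y_S-Y)\Phi(Y)
=\frac{f_0^2A_{\gamma\gamma}}{S}\sum_{n\ge0}C_{n+1}\frac{\bar\alpha^nY_S^{2n+3}}{(2n+3)!}.
\label{eq:LBS}
\end{equation}
At LO this is $f_0^2A_{\gamma\gamma}Y_S^3/(6S)$. The direct $B_c^*/B_c$ ratio tends to $3.19$, with corrections of order $1/Y_S$. The values of Ref.~\cite{ZWZ}, obtained with a running coupling and a $p_t$ cut, move in this direction. They are $5.67$, $5.11$ and $4.76$ at $\sqrt S=250$, $500$ and $1000$~GeV.

The single-resolved cross section at photon-photon energy $\sqrt s$ is, at LO,
\begin{equation}
2\int\frac{d\hat s}{\hat s}\,\big[xf_{g/\gamma}(x)\big]_{x=\hat s/s}\;\hat\sigma_{\gamma g}(\hat s).
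\end{equation}
Assume that $xf_{g/\gamma}$ is bounded below by a positive constant at small $x$, for scales of order $M$. Restricting $\hat s$ to a fixed window above threshold shows that this cross section exceeds a positive constant for all $s$ above some $s_0$. For the direct channel, $C_{n+1}\le4^n$ gives $\Phi(Y)\le e^{\omega_0Y}/(2\omega_0)$, where $\omega_0=2\sqrt{\bar\alpha}=0.41$. Equation~(\ref{eq:LBS}) is therefore $O(S^{\omega_0-1})$.

The WWA spectrum~\cite{Frixione} with angular cut $\theta_c$ behaves as $xf_{\gamma/e}\simeq(\alpha/\pi)\ln[S\theta_c^2/(4m_e^2x^2)]$ at small $x$, which is of order $Y_S$. Since $\int\hat\sigma_{\gamma\gamma}\,d\hat s/\hat s$ converges, the direct rate has one free logarithmic integration and is $O(Y_S^3)$. The resolved rate has two, over the region $x_1x_2>s_0/S$, and grows at least as $Y_S^4$. Hence, at large $S$ and with positive constants $c$ and $c'$,
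\begin{equation}
\frac{\sigma_{\rm res}}{\sigma_{\rm dir}}\ge c\,\Big(\frac S{M^2}\Big)^{1-\omega_0}\quad({\rm LBS}),\qquad
\frac{\sigma_{\rm res}}{\sigma_{\rm dir}}\ge c'\,Y_S\quad({\rm WWA}).
\end{equation}
The resolved dominance found in Ref.~\cite{ZWZ} for LBS photons thus survives the double-logarithmic enhancement of the direct channel. For WWA photons, the direct dominance found there cannot persist to arbitrarily high energy. The $B_c^*$ ratios in that work, $0.035$, $0.068$ and $0.12$, already rise with energy.

\section{\label{sec:4}Summary}

We have derived the high-energy behavior of direct and resolved photoproduction of the $S$-wave $B_c$ states. The LO coefficients are given in closed form by Eqs.~(\ref{eq:A}) and (\ref{eq:Omega}). The $p_t$ spectrum of the dominant central region is given by Eqs.~(\ref{eq:plateau}) and (\ref{eq:S}). For the direct channel, Eqs.~(\ref{eq:DL}) and (\ref{eq:DLdiff}) sum the gluonic double logarithms to all orders. They include the leading NLO term for $B_c^*$, and the leading gluonic terms beyond NLO for both spin states.

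These results are asymptotic. We have not calculated the constant in Eq.~(\ref{eq:LO}), the single logarithms at higher orders, or the contributions with additional quark pairs, which start at order $\alpha^2\alpha_s^4$ and allow gluon exchange. The resummation is not claimed for incoming gluons, where gluon exchange appears already at NLO. Numerical fixed-order calculations therefore remain necessary at low partonic energies, which supply much of the total event yield.

\begin{thebibliography}{99}
\bibitem{BBL} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys. Rev. D \textbf{51}, 1125 (1995).
\bibitem{CDF} CDF Collaboration, Phys. Rev. Lett. \textbf{81}, 2432 (1998).
\bibitem{LHC} ATLAS Collaboration, Phys. Rev. Lett. \textbf{113}, 212004 (2014); CMS Collaboration, Phys. Rev. Lett. \textbf{122}, 132001 (2019); LHCb Collaboration, Phys. Rev. Lett. \textbf{122}, 232001 (2019).
\bibitem{BLS} A.~V.~Berezhnoy, A.~K.~Likhoded and M.~V.~Shevlyagin, Phys. Lett. B \textbf{342}, 351 (1995), hep-ph/9408287.
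\bibitem{KLR1} K.~Ko{\l}odziej, A.~Leike and R.~R\"uckl, Phys. Lett. B \textbf{348}, 219 (1995), hep-ph/9412249.
\bibitem{charm} \textit{$B_c$ meson production in $\gamma\gamma$ collisions and charm content of the photon}, hep-ph/9502347.
\bibitem{YCQ} H.~Yang, Z.-Q.~Chen and C.-F.~Qiao, arXiv:2203.14204.
\bibitem{ZWZ} X.-J.~Zhan, X.-G.~Wu and X.-C.~Zheng, arXiv:2211.09003.
\bibitem{CZF} N.~Cai, X.-J.~Zhan and T.-F.~Feng, arXiv:2602.05348.
\bibitem{CC} C.-H.~Chang and Y.-Q.~Chen, Phys. Rev. D \textbf{46}, 3845 (1992).
\bibitem{BCY} E.~Braaten, K.~Cheung and T.~C.~Yuan, Phys. Rev. D \textbf{48}, R5049 (1993), hep-ph/9305206, Eqs.~(15)--(20).
\bibitem{FS} V.~S.~Fadin and V.~E.~Sherman, JETP Lett. \textbf{23}, 548 (1976); Sov. Phys. JETP \textbf{45}, 861 (1977).
\bibitem{BF} A.~V.~Bogdan and V.~S.~Fadin, hep-ph/0601117, Eqs.~(6), (8), (12) and (18).
\bibitem{LV} L.~N.~Lipatov and M.~I.~Vyazovsky, Nucl. Phys. B \textbf{597}, 399 (2001).
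\bibitem{GGLF} V.~G.~Gorshkov, V.~N.~Gribov, L.~N.~Lipatov and G.~V.~Frolov, Sov. J. Nucl. Phys. \textbf{6}, 95 (1968).
\bibitem{KL} R.~Kirschner and L.~N.~Lipatov, Nucl. Phys. B \textbf{213}, 122 (1983); R.~Kirschner, Z. Phys. C \textbf{67}, 459 (1995).
\bibitem{BL} J.~Bartels and M.~Lublinsky, hep-ph/0308181.
\bibitem{LSZ} R.~N.~Lee, M.~D.~Schwartz and X.~Zhang, arXiv:2102.06718, Eq.~(11).
\bibitem{NNLO} \textit{Compton scattering total cross section at next-to-next-to-leading order and resummation of leading logarithms}, arXiv:2511.09330.
\bibitem{KMQS} Z.-B.~Kang, Y.-Q.~Ma, J.-W.~Qiu and G.~Sterman, Phys. Rev. D \textbf{90}, 034006 (2014).
\bibitem{KLR2} K.~Ko{\l}odziej, A.~Leike and R.~R\"uckl, hep-ph/9505298.
\bibitem{Ginzburg} I.~F.~Ginzburg, G.~L.~Kotkin, V.~G.~Serbo and V.~I.~Telnov, Nucl. Instrum. Meth. \textbf{205}, 47 (1983).
\bibitem{Frixione} S.~Frixione, M.~L.~Mangano, P.~Nason and G.~Ridolfi, Phys. Lett. B \textbf{319}, 339 (1993).
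\end{thebibliography}

\end{document}
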